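\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title{On fractional colorings of signed planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\pf}{{\it Proof.}\ }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\cfb}{\chi_{fb}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\begin{document}

\maketitle

\begin{abstract}
Kardo\v s and Narboni proved that signed planar graphs need not be 4-colorable, that is, two balanced sets need not suffice to cover their vertices. We show that even a fractional cover may require a total weight approaching $2+\frac1{23}$; the best previous bound was $2+\frac1{41}$. We also show that weight $2$ is not enough for 4-connected signed triangulations.
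\end{abstract}

\section{Introduction}

Throughout the paper, graphs are finite and have neither loops nor parallel edges. A \emph{signed graph} $(G,\sigma)$ is a graph $G$ with a sign $\sigma(e)\in\{-1,+1\}$ on each edge $e$; we usually drop $\sigma$ from the notation. The sign of a cycle is the product of the signs of its edges. It is not affected by \emph{switching} a vertex, which reverses the signs of the edges at that vertex.

A set $S$ of vertices is \emph{balanced} if the subgraph induced by $S$ has no negative cycle. By a theorem of Harary \cite{Har}, this holds if and only if there is a mapping $\tau:S\to\{-1,+1\}$ such that $\sigma(vw)=\tau(v)\tau(w)$ for every edge $vw$ with both ends in $S$.

A \emph{4-coloring} of $(G,\sigma)$ is a mapping $c:V(G)\to\{\pm1,\pm2\}$ with $c(v)\ne\sigma(vw)c(w)$ for every edge $vw$. By Harary's theorem, one exists exactly when $V(G)$ can be covered by two balanced sets of $(G,-\sigma)$. M\'a\v cajov\'a, Raspaud and \v Skoviera proposed the following extension of the Four Color Theorem.

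\begin{conjecture} \cite{MRS}
Every signed planar graph has a 4-coloring.
\label{conj:mrs}
\end{conjecture}

Kardo\v s and Narboni \cite{KN} refuted Conjecture \ref{conj:mrs} by using Tutte's fragment in the dual graph, and Naserasr and Pham \cite{NP} gave a direct argument. The extent of the failure has since been measured in two ways. For the circular chromatic number, where the conjecture predicts at most $4$, Naserasr, Wang and Zhu \cite{NWZ} reached $14/3$, and Wang and Zhou \cite{WZ} reached $5$. The other measure, which is our subject, is fractional.

The \emph{fractional balanced chromatic number} $\cfb(G)$ is the least total weight of a nonnegative weighting of the balanced sets of $G$ in which the sets containing any given vertex have weight at least $1$. If $G$ is planar and $\cfb(G,\sigma)>2$, then $(G,-\sigma)$ is a counterexample to Conjecture \ref{conj:mrs}. Using induced forests in place of balanced sets defines the \emph{fractional vertex-arboricity} $a_f(G)$. Let $\cfb(\mathcal{SP})$ and $a_f(\mathcal P)$ be the suprema of these parameters over signed planar graphs and over planar graphs. Planar graphs are acyclically 5-colorable \cite{Bor}, and so $\cfb(\mathcal{SP})\le a_f(\mathcal P)\le 5/2$.

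The best lower bounds we know of are due to Naserasr, Pham, Pujol and Zhou \cite{NPPZ}:
$$\cfb(\mathcal{SP})\ge \frac{83}{41}=2+\frac1{41}\qquad\text{and}\qquad a_f(\mathcal P)\ge\frac{52}{25}.$$
The second one also follows from a graph of Cames van Batenburg, Goedgebeur and Jooken \cite{CGJ}. In this paper, we prove that
$$\cfb(\mathcal{SP})\ge\frac{47}{23}=2+\frac1{23}.$$
The constructions of \cite{KN,NPPZ,WZ} rely on separating triangles; we show that $\cfb$ exceeds $2$, and hence Conjecture \ref{conj:mrs} fails, for some 4-connected triangulations as well. Finally, our method gives $a_f(\mathcal P)\ge 65/31$.

\section{Results}

We first restate the problem in terms of random sets. We then take from \cite{NPPZ} a gadget which limits the probability that both ends of an edge are chosen. The main new ingredient is a second gadget, which turns such a limit on three edges into a stricter limit on another edge, and which can be iterated.

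\begin{definition}
An \emph{$\varepsilon$-sample} of a signed graph $G$ is a random balanced set $S$ such that $\Pr(v\in S)=\frac12-\varepsilon$ for every vertex $v$. For $A\subseteq V(G)$, we write
$$\In(A)=\Pr(A\subseteq S)\qquad\text{and}\qquad\Out(A)=\Pr(A\cap S=\emptyset).$$
\end{definition}

We identify edges, paths and cycles with their vertex sets, and we say that $S$ \emph{misses} $A$ if $A\cap S=\emptyset$.

Every signed graph $G$ has an $\varepsilon$-sample with $\frac12-\varepsilon=1/\cfb(G)$. Indeed, pick a balanced set with probability proportional to its weight in an optimal weighting, and then discard each of its vertices with a suitable probability. An $\varepsilon$-sample of $G$ restricts to an $\varepsilon$-sample of every subgraph, and it remains an $\varepsilon$-sample after switching. By inclusion and exclusion, every edge $e$ satisfies
\begin{equation}
\Out(e)=\In(e)+2\varepsilon.
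\label{eq:inout}
\end{equation}

\begin{lemma}
Let $K$ be a signed $K_4$ whose four triangles are negative, and let $T,T'$ be two distinct triangles of $K$. Every $\varepsilon$-sample of $K$ satisfies $\Out(T)+\Out(T')\le4\varepsilon$.
\label{lem:k4}
\end{lemma}

\pf A balanced set $S$ of $K$ has at most two vertices. It misses no triangle if $|S|=2$, and only one if $|S|=1$. Hence it always misses at most $2-|S|$ of the triangles $T,T'$, and the expected value of $2-|S|$ is $4\varepsilon$. \ep

We use two operations from \cite{NPPZ} on a triangular face $abc$ of a signed plane graph.
\begin{itemize}
\item If $abc$ is negative, to \emph{stack} it is to add a vertex $d$ inside it, and edges $da$, $db$, $dc$ with the signs of $bc$, $ca$, $ab$, respectively. All four triangles are then negative, so $\Out(abc)\le4\varepsilon$ by Lemma \ref{lem:k4}.
\item To \emph{block} $abc$ is to add a triangle $a'b'c'$ inside it so as to form an octahedron, to sign the new edges so that the edge-disjoint triangles $a'bc$, $ab'c$, $abc'$, $a'b'c'$ are negative, and to stack $a'b'c'$. A balanced set containing $abc$ misses $a'b'c'$, so $\In(abc)\le4\varepsilon$.
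\end{itemize}

Let $W$ be the plane triangulation with vertices $u$ and $x_i,y_i,z_i$ for $i\in\{1,2,3\}$, and with edges $ux_i$, $uz_i$, $y_iz_i$ for all $i$ and $x_iy_j$, $x_iz_j$, $y_iy_j$ for all $i\ne j$. This is Wegner's graph, the dual of Tutte's fragment. We make $ux_3$ and $x_1y_3$ positive and all the other edges negative; see Figure \ref{fig:gadgets}. The following eight cycles are negative:
\begin{equation}
\begin{gathered}
ux_1z_2,\quad ux_1z_3,\quad ux_2z_1,\quad ux_1y_3x_2,\quad ux_1y_2x_3,\quad ux_2y_1x_3,\\
ux_1y_2y_1x_2,\quad ux_1y_3y_1x_3.
\end{gathered}
\label{eq:cycles}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=16pt,font=\footnotesize},
  plus/.style={dashed,very thick}]
\foreach \i/\t in {1/270,2/150,3/30} {\node[v] (x\i) at (\t:2.1) {$x_\i$};}
\foreach \i/\t in {1/90,2/330,3/210}
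  {\node[v] (z\i) at (\t:2.1) {$z_\i$}; \node[v] (y\i) at (\t:0.85) {$y_\i$};
   \draw (y\i)--(z\i)--(\t:2.9);}
\draw (x1)--(z3)--(x2)--(z1)--(x3)--(z2)--(x1);
\draw (y1)--(y2)--(y3)--(y1);
\draw (y3)--(x2)--(y1)--(x3)--(y2)--(x1);
\draw (x1)--(270:2.9) (x2)--(150:2.9);
\draw[plus] (x3)--(30:2.9) (x1)--(y3);
\begin{scope}[xshift=6.8cm]
\node[v] (a) at (0,2.5) {$a$};     \node[v] (b) at (0,-2.3) {$b$};
\node[v] (s) at (0,-0.8) {$s$};
\node[v] (r1) at (-2.3,0) {$r_1$}; \node[v] (r2) at (-0.7,0.6) {$r_2$};
\node[v] (r3) at (0.7,0.6) {$r_3$}; \node[v] (r4) at (2.3,0) {$r_4$};
\draw (b)--(r1)--(r2)--(r3)--(r4)--(b) (r1)--(a)--(r4);
\foreach \w in {b,r1,r2,r3,r4} {\draw (s)--(\w);}
\draw[plus] (r2)--(a)--(r3);
\end{scope}
\end{tikzpicture}
\caption{Left: the graph $W$, where the six half-edges end at $u$. Right: the graph $B$ without the edge $ab$. Positive edges are dashed.}
\label{fig:gadgets}
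\end{figure}

The next lemma comes from \cite{NPPZ}. We include a proof, since we shall need to know which cycles it uses.

\begin{lemma} \cite{NPPZ}
Let $S\subseteq V(W)$ contain $u$ and $x_1$ but none of the cycles in \eqref{eq:cycles}. Then $S$ contains $ux_3z_1$ or $y_2x_1y_3$, or it misses one of
\begin{equation}
x_2y_3z_3,\quad x_3y_2z_2,\quad y_1x_2z_1,\quad y_1x_3z_1,\quad y_2y_1y_3.
\label{eq:triples}
\end{equation}
\label{lem:wegner}
\end{lemma}

\pf We have $z_2,z_3\notin S$, and we may assume that $S$ meets the first two triples in \eqref{eq:triples}. Because of the cycles $ux_1y_3x_2$ and $ux_1y_2x_3$, the set $S$ then contains exactly one of $x_2,y_3$ and exactly one of $x_3,y_2$.
\begin{itemize}
\item If $y_2,y_3\in S$, then $S$ contains $y_2x_1y_3$.
\item If $x_2,x_3\in S$, then $y_1\notin S$ because of $ux_2y_1x_3$, so $S$ misses $y_2y_1y_3$.
\item If $x_2,y_2\in S$, then $y_1,z_1\notin S$ because of $ux_1y_2y_1x_2$ and $ux_2z_1$, so $S$ misses $y_1x_3z_1$.
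\item If $x_3,y_3\in S$, then $y_1\notin S$ because of $ux_1y_3y_1x_3$. According to whether $z_1\in S$ or not, $S$ contains $ux_3z_1$ or misses $y_1x_2z_1$. \ep
\end{itemize}

A \emph{rooted graph} is a signed planar graph with a distinguished negative edge, its \emph{root}. To \emph{glue} it on a negative edge $e$ of another graph is to identify the root of a new copy with $e$. This preserves planarity and creates no parallel edges.

Let $G_0$ be obtained from $W$ by stacking the five faces in \eqref{eq:triples}, all of which are negative, and blocking the faces $ux_3z_1$ and $y_2x_1y_3$. It has 23 vertices, and we take $ux_1$ as its root. By Lemma \ref{lem:wegner}, every $\varepsilon$-sample of $G_0$ satisfies
\begin{equation}
\In(ux_1)\le 7\cdot4\varepsilon=28\varepsilon.
\label{eq:seed}
\end{equation}

We now come to the second gadget. Let $B$ be the pentagonal bipyramid formed by a cycle $br_1r_2r_3r_4$, called the \emph{rim}, and two vertices $a$ and $s$ adjacent to all the vertices of the rim. The edges $ar_2$ and $ar_3$ are positive and all the others are negative; see Figure \ref{fig:gadgets}. The underlying graph is a familiar frame for counterexamples (see \cite{WZ}, and \cite{HM} for its dual). What we need from it is the following inequality, where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

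\begin{lemma}
Every balanced set $S$ of $B$ misses at least $2[a,b\in S]+[s\in S]$ of the seven sets
$$r_1r_2,\quad r_2r_3,\quad r_3r_4,\quad sr_1r_2,\quad sr_3r_4,\quad abr_1,\quad abr_4.$$
\label{lem:bipyramid}
\end{lemma}

\pf All the triangles of $B$ other than $ar_1r_2$ and $ar_3r_4$ are negative. So are the 4-cycles $avsw$ with $v\in\{b,r_1,r_4\}$ and $w\in\{r_2,r_3\}$.

Suppose first that $a,b\in S$. Then $r_1,r_4\notin S$. If $s\in S$, then the cycles $absr_2$ and $absr_3$ give $r_2,r_3\notin S$, so $S$ misses the first three sets. If $s\notin S$, then the triangle $ar_2r_3$ gives $r_2\notin S$ or $r_3\notin S$. Hence $S$ misses both $r_1r_2$ and $sr_1r_2$, or both $r_3r_4$ and $sr_3r_4$.

It remains to find one missed set when $s\in S$. In this case, no two consecutive vertices of the rim are in $S$. We may assume that $S$ meets the first three sets, so its intersection with the rim is $\{r_1,r_3\}$ or $\{r_2,r_4\}$. The cycle $ar_1sr_3$ or $ar_4sr_2$ gives $a\notin S$. Therefore $S$ misses $abr_4$ or $abr_1$, respectively. \ep

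Stacking the four triangles of Lemma \ref{lem:bipyramid} would cost $16\varepsilon$. We save almost a quarter of this by placing many copies of $B$ side by side, so that neighboring copies share a $K_4$.

\begin{definition}
Let $G$ be a rooted graph and let $m\ge1$. The graph $\Phi_m(G)$, with root $ab$, is built as follows.
\begin{enumerate}
\item[(i)] Take $m$ copies of $B$ which share the edge $ab$ and are otherwise disjoint. Denote the other vertices of the $j$-th copy by $s^j,r_1^j,\dots,r_4^j$.
\item[(ii)] Add two vertices $r_4^0$ and $r_1^{m+1}$, each adjacent to $a$ and $b$, and add the edges $r_4^jr_1^{j+1}$ for $0\le j\le m$. All these edges are negative.
\item[(iii)] In each copy of $B$, stack $sr_1r_2$ and $sr_3r_4$, and then glue $G$ on each of $r_1r_2$, $r_2r_3$, $r_3r_4$.
\end{enumerate}
\end{definition}

To see that $\Phi_m(G)$ is planar, draw the copies of $B-ab$ from left to right as in Figure \ref{fig:gadgets}, between the paths $ar_4^0b$ and $ar_1^{m+1}b$. Each edge $r_4^jr_1^{j+1}$ then fits in the face $ar_4^jbr_1^{j+1}$, and $ab$ fits in the outer face. The triangles to be stacked are faces of this drawing.

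\begin{lemma}
Suppose that the root $e$ of $G$ satisfies $\In(e)\le q$ in every $\varepsilon$-sample of $G$. Then every $\varepsilon$-sample of $\Phi_m(G)$ satisfies
$$\In(ab)\le\frac{3q-\theta}{2},\qquad\text{where}\quad\theta=\frac12-\Big(19+\frac4m\Big)\varepsilon.$$
\label{lem:step}
\end{lemma}

\pf Apply Lemma \ref{lem:bipyramid} to the $m$ copies of $B$, add the inequalities, and take expectations. By \eqref{eq:inout}, each of the $3m$ edges on which $G$ was glued is missed with probability at most $q+2\varepsilon$. Each of the $2m$ stacked triangles is missed with probability at most $4\varepsilon$.

For $0\le j\le m$, the set $\{a,b,r_4^j,r_1^{j+1}\}$ induces a $K_4$ with all edges negative, so $\Out(abr_4^j)+\Out(abr_1^{j+1})\le4\varepsilon$ by Lemma \ref{lem:k4}. These $m+1$ pairs include all the remaining triangles. Therefore
$$m\Big(2\In(ab)+\frac12-\varepsilon\Big)\le3m(q+2\varepsilon)+8m\varepsilon+4(m+1)\varepsilon,$$
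which is the required inequality. \ep

\begin{theorem}
For all integers $k,m\ge1$, there is a signed planar graph $G$ with
$$\cfb(G)\ge2+\frac1D,\qquad\text{where}\quad D=\frac{14}{1-(2/3)^k}+9+\frac2m.$$
\label{th:main}
\end{theorem}

\pf Let $G_{i+1}=\Phi_m(G_i)$ for $i\ge0$, and let $G=G_k$. Define $\varepsilon$ by $\frac12-\varepsilon=1/\cfb(G)$, and let $\theta$ be as in Lemma \ref{lem:step}. The numbers
$$q_i=\theta-(3/2)^i(\theta-28\varepsilon)$$
satisfy $q_0=28\varepsilon$ and $q_{i+1}=(3q_i-\theta)/2$. By \eqref{eq:seed}, Lemma \ref{lem:step} and induction, every $\varepsilon$-sample of $G_i$ contains the root with probability at most $q_i$.

Since $G$ has an $\varepsilon$-sample, we get $q_k\ge0$, that is,
$$\frac{28\varepsilon}{1-(2/3)^k}\ge\theta=\frac12-\Big(19+\frac4m\Big)\varepsilon.$$
This reads $(2D+1)\varepsilon\ge\frac12$. Hence $1/\cfb(G)=\frac12-\varepsilon\le D/(2D+1)$. \ep

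When $k$ and $m$ tend to infinity, $D$ tends to $23$.

\begin{corollary}
$\cfb(\mathcal{SP})\ge\frac{47}{23}$.
\end{corollary}

The bound $83/41$, obtained in \cite{NPPZ} as a limit, is already exceeded for $k=2$ and $m=1$. This graph has 227 vertices, and $D=181/5$.
\bigskip

We turn to 4-connected graphs. Stacking and blocking create separating triangles, so both operations have to be replaced. Let $N$ have underlying graph $W-ux_1$, with a new signature: $x_1y_3$ and $x_1z_3$ are positive, and all the other edges are negative.

\begin{lemma}
Every balanced set $S$ of $N$ satisfies $|S|\le5$, and $|S|\le4$ if $S$ misses the path $P=z_2x_1z_3$. Consequently, $\Out(P)\le10\varepsilon$ in every $\varepsilon$-sample of $N$.
\label{lem:path}
\end{lemma}

\pf Every triangle of $N$ except $x_1y_2y_3$ is negative. A cycle avoiding $x_1$ is negative if its length is odd. A cycle passing through $x_1$ from $\{y_2,z_2\}$ to $\{y_3,z_3\}$ is negative if its length is even. In particular, if $x_i\in S$, then $S$ has at most one vertex in $\{y_j,z_j\}$ for each $j\ne i$.

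Suppose that $u\notin S$, and let $t=|S\cap\{x_1,x_2,x_3\}|$. If $t=0$, then $|S|\le5$ because of the triangle $y_1y_2y_3$. If $t=1$, then $|S|\le1+2+1+1$. If $t\ge2$, then $|S|\le t+3$, and $|S|=6$ would give a negative cycle $x_1w_3x_2w_1x_3w_2$ with $w_j\in\{y_j,z_j\}$. If $S$ misses $P$, then $S$ lies in the wheel with center $y_1$ and rim $z_1x_2y_3y_2x_3$. All its edges are negative, so $S$ induces a bipartite graph and $|S|\le4$.

Suppose now that $u\in S$.
\begin{itemize}
\item Let $x_2,x_3\in S$. Then no $z_i$ is in $S$. At most one $y_i$ is in $S$, because of $x_3y_1y_2$, $x_2y_1y_3$ and $ux_2y_3y_2x_3$. So $|S\setminus\{x_1\}|\le4$.
\item Let $x_j\in S$ and $x_k\notin S$, where $\{j,k\}=\{2,3\}$. Then $z_1,z_k\notin S$, and $S$ has at most one of $y_1,y_k$ and at most two of $x_1,y_j,z_j$. So $|S|\le5$, and $|S|\le4$ if $x_1,z_j\notin S$.
\item Let $x_1,x_2,x_3\notin S$. At most two of the $y_i$ are in $S$, so $|S|\le4$ if $z_2,z_3\notin S$. Also, $|S|\ge6$ would give a negative cycle $uz_iy_iy_jz_j$.
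\item Let $x_1\in S$ and $x_2,x_3\notin S$. If $|S|\ge6$, then $S=\{u,x_1,y_1,z_1,w_2,w_3\}$ with $w_j\in\{y_j,z_j\}$. Such a set contains one of the negative cycles $y_1y_2y_3$, $uz_2x_1z_3$, $uz_1y_1y_2x_1z_3$, $uz_1y_1y_3x_1z_2$.
\end{itemize}
Thus $[S\text{ misses }P]\le5-|S|$, and the right-hand side has expected value $10\varepsilon$. \ep

Call a signed plane graph \emph{clean} if it is 2-connected and each of its triangles bounds a face. A \emph{corner} is a path on three vertices which runs along a face and whose ends are not adjacent. The graphs $W$ and $N$ are clean, and $P$ is a corner of $N$.

Given corners in two clean graphs, we can \emph{attach} the second graph to the first. We switch the ends of its corner if needed to make the signs agree, draw it in the face along the first corner, and identify the two corners. The result is clean: every triangle lies in one of the two graphs, and the only faces that change have length at least $4$.

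We always attach $N$ by its corner $P$; this replaces stacking. To replace blocking, take a facial 4-cycle $abcd$, and on its other side add a vertex $v$ adjacent to $a,b$ and a vertex $w$ adjacent to $v,b,c,d$. Make $da$ positive and the other edges negative, and attach $N$ to the corner $vwd$. We obtain a clean graph $M$, which we attach by its corner $abc$. As $abv$, $bcw$ and $abcd$ are negative, every $\varepsilon$-sample of $M$ satisfies
\begin{equation}
\In(abc)\le\Out(vwd)\le10\varepsilon.
\label{eq:M}
\end{equation}

\begin{theorem}
There is a 4-connected signed plane triangulation $G$ with $\cfb(G)\ge2+\frac1{181}$.
\label{th:connected}
\end{theorem}

\pf Start from $W$ with its original signature. Delete the edges $ux_1$, $x_2z_3$, $x_3z_2$, $y_1z_1$, $y_2y_3$, and make $x_3z_1$ positive, so that $ux_3z_1$ becomes negative. Apart from $ux_1$, none of these six edges lies on a cycle in \eqref{eq:cycles}. The remaining graph has the Hamilton cycle $uz_3y_3x_1z_2y_2y_1x_3z_1x_2$, and so it is clean. The five triples in \eqref{eq:triples} and the triple $y_2x_1y_3$, read as paths, are now corners. Attach a copy of $N$ to each of the first five and a copy of $M$ to the last one, and call the result $H$. The vertices $u$ and $x_1$ are not adjacent, and they lie on the face $uz_2x_1z_3$ of $H$. Let $H'$ be $H$ with $x_1$ switched.

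Take three vertices $v_1,v_2,v_3$. For each pair $i<j$, add a copy of $H$ and a copy of $H'$, identifying $u$ with $v_i$ and $x_1$ with $v_j$ in both. The six copies can be drawn along the edges of a doubled triangle. As $v_1,v_2,v_3$ are pairwise non-adjacent, we get a clean graph.

In each face $t_1\dots t_\ell$ with $\ell\ge4$, add a cycle $t'_1\dots t'_\ell$, join $t'_i$ to $t_i$ and $t_{i+1}$ (indices modulo $\ell$), and add a vertex adjacent to all the $t'_i$. The signs of the new edges are arbitrary. Every new triangle is a face. Hence the resulting graph $G$ is a triangulation on more than four vertices with no separating triangle, and so it is 4-connected.

Let $S$ be an $\varepsilon$-sample of $G$ with $\frac12-\varepsilon=1/\cfb(G)$. Call a copy of $H$ or $H'$ \emph{bad} if, in this copy, $S$ contains $y_2x_1y_3$ or misses a triple in \eqref{eq:triples}. By Lemma \ref{lem:path} and \eqref{eq:M}, each copy is bad with probability at most $60\varepsilon$.

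Suppose that $v_i,v_j\in S$, and let $\tau:S\to\{-1,+1\}$ be given by Harary's theorem. If $\tau(v_i)\tau(v_j)=-1$, then the part of $S$ in the corresponding copy of $H$ stays balanced when the negative edge $ux_1$ is put back. It therefore contains neither $ux_3z_1$ nor any cycle in \eqref{eq:cycles}, and the copy is bad by Lemma \ref{lem:wegner}. If $\tau(v_i)\tau(v_j)=+1$, the same argument applies to the copy of $H'$ once $x_1$ is switched back. Hence $\In(\{v_i,v_j\})\le120\varepsilon$.

The set $S$ contains at least $|S\cap\{v_1,v_2,v_3\}|-1$ of the three pairs $\{v_i,v_j\}$. Taking expectations gives $\frac12-3\varepsilon\le360\varepsilon$. Thus $\varepsilon\ge\frac1{726}$ and $\cfb(G)\ge\frac{363}{181}$. \ep

\begin{corollary}
Conjecture \ref{conj:mrs} fails even for 4-connected triangulations.
\end{corollary}

Lastly, we apply the iteration to induced forests, starting from Wegner's graph as in \cite{NPPZ}. Counting arguments with a distinguished edge also underlie the recent counterexamples to the Albertson--Berman conjecture; see \cite{Jung,CGJ}.

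\begin{theorem}
$a_f(\mathcal P)\ge\frac{65}{31}$.
\label{th:forest}
\end{theorem}

\pf In this proof we ignore signs, and $\varepsilon$-samples are random induced forests.

An induced forest $S$ of $W$ is balanced in $N$, so $|S|\le5$ by Lemma \ref{lem:path}. Suppose that $u,x_1\in S$. Then $z_2,z_3\notin S$. Each vertex of the cycle $z_1x_2y_3y_2x_3$ is adjacent to $y_1$, and also to $u$ or $x_1$. So $S$ has no two consecutive vertices of this cycle, and it has at most one of its vertices if $y_1\in S$. Hence $|S|\le4$. It follows that $\In(ux_1)\le10\varepsilon$. Let $F_0=W$, with root $ux_1$.

Let $R$ be the rim of $B$. An induced forest $S$ of $B$ has at most $4$, $2$ or $1$ vertices in $R$ when it contains none, one or both of $a,s$, respectively. Therefore
\begin{gather}
|S|\le3+[r_1,r_2\in S]+[r_3,r_4\in S],\label{eq:f1}\\
\sum_{r\in R}[a,r\in S]+2[s\in S]+|S\cap R|\le4.\label{eq:f2}
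\end{gather}

Suppose that every $\varepsilon$-sample of $F_i$ contains the root with probability at most $q_i$. Let $F'_i$ be $B$ with $F_i$ glued on $r_3r_4$, and with root $r_1r_2$. By \eqref{eq:f1}, every $\varepsilon$-sample of $F'_i$ contains the root with probability at least $\frac12-7\varepsilon-q_i$. Let $F_{i+1}$ be $B$ with $F'_i$ glued on each of $ar_1,\dots,ar_4$, and with root $ab$. By \eqref{eq:f2}, its $\varepsilon$-samples satisfy
$$\In(ab)\le\frac12+7\varepsilon-4\Big(\frac12-7\varepsilon-q_i\Big)=4q_i-3\eta,\qquad\text{where}\quad\eta=\frac12-\frac{35}3\varepsilon.$$
So we may take $q_i=\eta-4^i(\eta-10\varepsilon)$.

Now let $\frac12-\varepsilon=1/a_f(F_k)$. Then $q_k\ge0$, that is, $10\varepsilon\ge(1-4^{-k})\eta$. The resulting lower bound on $\varepsilon$ tends to $\frac3{130}$ as $k$ grows, and $\frac12-\frac3{130}=\frac{31}{65}$. \ep

\section{Concluding remarks}

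We now have $\frac{47}{23}\le\cfb(\mathcal{SP})\le\frac52$, and the exact value is still unknown. The numerator $47=28+19$ adds up the constants in \eqref{eq:seed} and in Lemma \ref{lem:step}, and either could be improved on its own. For instance, a rooted graph with $\In(e)\le C\varepsilon$ at the root $e$ would give $\cfb(\mathcal{SP})\ge2+2/(C+18)$ by the same proof. We do not know of one with $C<28$.

Our results do not change the lower bound $5$ on the circular chromatic number \cite{WZ}. Our graphs are also much larger than the 39-vertex counterexample reported in \cite{KN}, so they say nothing new about the minimum order of a counterexample.

The graph of Theorem \ref{th:connected} has many separating 4-cycles, and we do not know whether Conjecture \ref{conj:mrs} holds for 5-connected graphs. Nor do we know whether every signed planar graph has a balanced set containing half of its vertices: our inequalities weight the vertices unequally, so they do not decide this.

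\end{document}
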